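\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\defi}[1]{\emph{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sd}{\mathbin{\triangle}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=10mm,noitemsep}

\title{Listing spanning trees of plane graphs by corner-exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the spanning trees of every connected plane graph with sufficiently many faces can be arranged in a cyclic list in which each step replaces one edge by an edge that shares both an end vertex and a face with it.
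This answers a question of Behrooznia and M\"utze for all plane graphs outside a class with a bounded number of faces, and in particular for all but finitely many graphs of 3-dimensional polytopes.
Planarity is essential, as the statement fails for arbitrarily large grids on the torus.
The proof combines Kauffman's description of spanning trees as states of a link diagram with planar separators and a probabilistic routing argument.
\end{abstract}

\maketitle

\section{Introduction}

An \defi{edge exchange} turns a spanning tree~$T$ of a graph~$G$ into another spanning tree $T-e+f=T\sd\{e,f\}$.
A \defi{Gray code} is a list that contains each spanning tree of~$G$ once and that proceeds by edge exchanges.
It is \defi{cyclic} if one more exchange leads from its end back to its start.
Cummins~\cite{Cum} proved that such lists exist, and Naddef and Pulleyblank~\cite{NP} showed that this is an instance of a general property of 0/1-polytopes.
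These results allow~$e$ and~$f$ to be far apart.
We ask how close to each other they can be kept.

\subsection{Pivot- and face-exchanges}

Cameron, Grubb, and Sawada~\cite{CGS} studied \defi{pivot-exchanges}, in which $e$ and~$f$ meet in a vertex.
For plane graphs, Merino, M\"utze, and Williams~\cite{MMW} considered the dual notion of \defi{face-exchanges}, in which $e$ and~$f$ bound a common face.
We call an exchange with both properties a \defi{corner-exchange}; in~\cite{BM} it is called a pivot$\wedge$face-exchange.
In a 2-connected plane graph, this means that a tree edge is turned around one of its ends to the very next position.
Behrooznia and M\"utze~\cite{BM} posed the following problem.

\begin{problem}
\label{prob:main}
Can the spanning trees of every plane graph be listed by corner-exchanges?
\end{problem}

The answer is positive for fan graphs~\cite{CGS,MMW}.
In~\cite{BM}, Gray codes are constructed for outerplane triangulations using pivot-exchanges, and for outerplane graphs using exchanges that have at least one of the two properties.

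Very recently, Chen~\cite{Chen} solved Knuth's problem~\cite[Sec.~7.2.1.6, Ex.~102]{Knu} on listing the arborescences of a digraph.
Consequently, all connected graphs have pivot-exchange Gray codes, and all connected plane graphs have face-exchange Gray codes.
This also answers Problem~\ref{prob:main} when one of the two properties implies the other, as happens for cubic graphs and for triangulations of the sphere.
It does not give both properties simultaneously in other cases, such as square grids.

\subsection{Our results}

Graphs are simple unless we call them multigraphs.

\begin{theorem}
\label{thm:main}
There is a constant~$f_0$ such that every connected plane graph with at least~$f_0$ faces has a cyclic corner-exchange Gray code of its spanning trees.
\end{theorem}

No assumption is made on vertex degrees, face lengths, or higher connectivity.
A connected plane graph with $n$ vertices and minimum degree at least~3 has at least $n/2+2$ faces, which gives the following.

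\begin{corollary}
All but finitely many connected plane graphs with minimum degree at least~3, and hence all but finitely many graphs of 3-dimensional polytopes, have a cyclic corner-exchange Gray code of their spanning trees.
\end{corollary}

In contrast to the result for pivot-exchanges, Theorem~\ref{thm:main} depends on planarity.

\begin{theorem}
\label{thm:torus}
For coprime integers $a,b\geq 3$, the grid $C_a\times C_b$ with its standard embedding in the torus has no corner-exchange Gray code of its spanning trees, not even a non-cyclic one.
\end{theorem}

\begin{remark}
Our constant~$f_0$ is very large, and we do not settle Problem~\ref{prob:main} for graphs with fewer than~$f_0$ faces.
The proof establishes existence, and it does not provide an efficient listing algorithm.
\end{remark}

\subsection{Related work}

Before~\cite{Chen}, pivot-exchange Gray codes were found for complete graphs~\cite{LWLI}, and for the arborescences of tournaments~\cite{BHLR} and of split digraphs~\cite{LW}.
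See~\cite{Mut} for a survey of Gray codes.

We borrow several ideas.
The correspondence between spanning trees and states goes back to Temperley and Kauffman; see~\cite{Kau,KPW}.
Lemma~\ref{lem:clock} is a form of Kauffman's clock theorem, and we prove it with the height functions of Propp~\cite{Pro}.
Lemma~\ref{lem:balance} is an analogue of a theorem of Deift and Tomei~\cite{DT} on domino tilings.
Its case $O=\emptyset$ expresses the fact that the Alexander polynomial of a link takes the value $0$ or~$\pm1$ at~$1$.
The use of prisms and the gluing of cycles along 4-cycles are standard.
In particular, the clock theorem and a theorem of Pruesse and Ruskey~\cite{PR} yield a listing with up to two corner-exchanges per step.
Covering most vertices by small product graphs and absorbing the others is also the strategy of~\cite{CEGKO} for random subgraphs of the hypercube.

\subsection{Outline of this paper}

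Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}.
After a reduction (Section~\ref{sec:reduce}) and some facts about states (Section~\ref{sec:states}), we partition all but subexponentially many spanning trees into small prisms, which fall into subexponentially many classes (Section~\ref{sec:prisms}).
We then show that most trees are joined by walks that have many parallel copies (Section~\ref{sec:wide}).
Random copies of these walks give one cycle that covers the leftover trees and meets every class (Section~\ref{sec:tour}), and the remaining prisms are glued to this cycle (Section~\ref{sec:finish}).
Theorem~\ref{thm:torus} is proved in Section~\ref{sec:torus}, and Section~\ref{sec:open} lists open problems.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

We write $P_n$ for the path with $n$ vertices and $\times$ for the Cartesian product.
A \defi{grid} is a product of paths, and it has a Hamilton path.
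Logarithms are binary.
We use three known results.
\begin{enumerate}[label=(\Alph*)]
\item Any $n$ vertices of a hypercube span at most $\frac12 n\log n$ edges~\cite{Har}.
\item Every planar graph with $n$ vertices has a set of $\cO(n^{3/4})$ vertices whose removal leaves components with at most $n^{1/2}$ vertices each~\cite{LT}.
\item The vertices of a graph~$Y$ can be partitioned into paths $P_2$ and~$P_3$ if for every vertex set~$S$, the graph $Y-S$ has at most $2|S|$ isolated vertices~\cite{AAE}.
\end{enumerate}

\subsection{The reduced graph}
\label{sec:reduce}

Let $G$ be as in Theorem~\ref{thm:main}.
We delete its bridges, separate the remaining blocks from each other, and draw each of them on its own sphere.
By a spanning tree of a disconnected graph we mean a choice of one spanning tree in every component.
Two edges on a common face of a block also lie on a common face of the original graph.
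It is therefore enough to treat the new graph, which we again call~$G$.

To be able to use duality, we consider all plane multigraphs whose components are loopless and 2-connected, where a cycle of length~2 is allowed.
All their faces are bounded by cycles.
A \defi{region} is a vertex or a face, and its \defi{degree} is the number of incident edges.
A \defi{corner} is an incident pair of a vertex and a face.
Exactly two edges are incident with both regions of a corner, and the corner-exchanges are the exchanges of such pairs of edges.
The \defi{medial graph} has the edges as its vertices and the corners as its edges.
It is 4-regular and plane, and its faces correspond to the regions.

A \defi{twist} is a class of the equivalence relation on edges that is generated by sharing a region of degree~2.
A multigraph as above is \defi{reduced} if every twist has at most four edges.
This property is invariant under duality.

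Each twist of~$G$ is either a component that is a cycle, or a path whose inner vertices have degree~2.
In every twist with at least five edges, we replace an odd number of consecutive edges, not including the first or last edge of a path, by a single \defi{thick} edge, so that three or four edges remain.
Let $H$ be the resulting reduced graph, and let $m$ be its number of edges.
The dimension of the cycle space has not changed, so $m\geq f_0-1$.
Thus we may and do assume that $m$ is sufficiently large.

Let $\Gamma$ be the graph on the spanning trees of~$H$ whose edges are the corner-exchanges.
Up to the end of Section~\ref{sec:wide} we only use that $H$ is a reduced multigraph, so we may pass to the dual when convenient.
We fix the parameters
\[
N:=2^{m^{0.76}},\qquad s:=\lceil m^{0.8}\rceil,\qquad h:=\lceil m^{0.85}\rceil,\qquad \ell:=\lceil m^{0.9}\rceil.
\]

\begin{lemma}
\label{lem:degree}
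All degrees in~$\Gamma$ are between $m/32$ and~$2m$.
Any $n$ vertices of~$\Gamma$ span at most $4n\log n$ edges.
\end{lemma}

\begin{proof}
There are $2m$ corners, which gives the upper bound on the degrees.
They can be partitioned into seven matchings of the medial graph.
The exchanges from one matching form a subgraph of a disjoint union of hypercubes, so the last statement follows from~(A).

For the lower bound, fix a spanning tree~$T$ of a component with $m'$ edges.
If the component is a cycle or the dual of a cycle, then $m'\leq 4$ and there is at least one exchange.
Otherwise a twist with $j\leq 4$ edges accounts for $j-1$ regions of degree~2, so at least $m'/4$ of the $m'+2$ regions have degree at least~3.
By duality we may assume that at least $m'/8$ of them are vertices.

Let $p$ be the number of vertices~$v$ that are incident with at most two tree edges and with at least one non-tree edge.
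These include all leaves of~$T$, which outnumber its branch vertices, so $2p\geq m'/8$.
We claim that there is a corner-exchange at every such~$v$, which gives at least $p/2\geq m'/32$ exchanges.
This is clear for a leaf.
Otherwise let $e,f_1,\ldots,f_k,e'$ be consecutive edges around~$v$, where $k\geq1$ and $e,e'\in T$.
Let $K$ and~$K'$ be the components of $T-v$ entered by $e$ and~$e'$, respectively.
If $f_1$ ended in~$K'$ and $f_k$ ended in~$K$, then their fundamental cycles would cross at~$v$ and nowhere else, which is impossible.
Hence $\{e,f_1\}$ or $\{e',f_k\}$ is an exchange.
\end{proof}

\begin{lemma}
\label{lem:even}
If all regions of~$H$ have even degree, then $\Gamma$ is bipartite and has a perfect matching.
\end{lemma}

\begin{proof}
Both $H$ and its medial graph are bipartite, as all their faces are even.
A corner-exchange changes the parity of the number of tree edges in one class of the medial graph, so $\Gamma$ is bipartite.

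Let $V_1$ be a largest partition class of some component of~$H$.
In every spanning tree the degrees in~$V_1$ sum to less than~$2|V_1|$, so $V_1$ contains a leaf.
Order~$V_1$, and split the edges around each of its vertices into consecutive pairs.
Exchanging the tree edge at the first leaf in~$V_1$ with its partner preserves all degrees in~$V_1$, so it defines a perfect matching.
\end{proof}

\subsection{States and clock flips}
\label{sec:states}

In every component of~$H$ we choose a \defi{root corner}, and we call its two regions \defi{roots}.
A \defi{state} is a bijection~$x$ from the edges to the non-root regions such that every edge~$e$ is incident with its \defi{mark}~$x(e)$.
The edges marked by vertices form a spanning tree, and this is a bijection between states and spanning trees~\cite{Kau,KPW}.
Its inverse marks every edge of the tree and of the dual tree by the end that is farther from the root.
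We identify states with trees.
In particular, $x\sd y$ is the symmetric difference of the two edge sets.

If the two edges of a corner are marked by the two regions of this corner, then swapping their marks is a corner-exchange, called a \defi{clock flip}.
We regard flips as pairs of edges.
Pairwise disjoint clock flips of a state can be applied in any combination and order.
After ordering the edges and the regions, each state has a sign as a permutation, which we call its \defi{color}.
Clock flips change the color, whereas other corner-exchanges need not.

Think of $x(e)$ as a token in one of the four sectors around the medial vertex~$e$.
A clock flip at a corner~$c$ moves two tokens across the medial edge~$c$, either both clockwise or both counterclockwise.
We call it an \defi{up flip} or a \defi{down flip}, respectively.
The up flips of a state are pairwise disjoint, and so are its down flips.

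A set~$O$ of edges is \defi{rooted} if every component that it induces in the medial graph contains an edge of a root corner.
The empty set is rooted.

\begin{lemma}
\label{lem:clock}
\leavevmode
\begin{enumerate}
\item Two states with the same marks on a rooted set~$O$ are joined by at most $4m^2$ clock flips that avoid~$O$.
This also holds if $H$ is not reduced or $m$ is small.
\item For $j\geq1$, at most $m^{3j}$ states have at most $j$ down flips.
\item There is no infinite sequence of down flips.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a digraph on the corners as follows.
For each edge~$e$ and incident region~$R$, draw an arc from the corner before~$R$ to the corner after~$R$ in the clockwise order around~$e$.
This arc is \defi{marked} in~$x$ if $x(e)=R$.
The digraph is plane, and its faces are bounded by directed cycles, one for each edge and each region of~$H$.
The number of marked arcs on any of these cycles is the same for all states.
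Hence, after fixing a state~$x_0$, every state~$x$ has a unique function~$\eta_x$ on the corners that vanishes at the root corners and satisfies
\[
\eta_x(c)-\eta_x(c')=[a\text{ is marked in }x]-[a\text{ is marked in }x_0]
\]
for every arc $a=(c,c')$.
This function determines~$x$, it vanishes at all corners incident with a root, and $|\eta_x-\eta_y|\leq 2m$ for all~$x,y$.
There is a down flip at~$c$ if and only if both arcs leaving~$c$ are marked.
It lowers $\eta_x(c)$ by~1 and changes no other value, which proves~(iii).

We claim that if $\eta_x-\eta_y$ is positive somewhere, then $x$ has a down flip at a corner where $\eta_x>\eta_y$.
Let $A$ be the set of corners where $\eta_x-\eta_y$ is largest.
An arc that starts in~$A$ and is unmarked in~$x$ also ends in~$A$.
So if the claim fails, then $A$ contains a directed cycle of arcs unmarked in~$x$.
Summing along this cycle shows that its arcs are unmarked in every state.
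However, they belong to non-root regions, and every non-root region can be the mark of any incident edge~$e$.
For a vertex~$v$, add~$e$ to a spanning tree of $H-v$, and for a face argue dually.
This contradiction proves the claim.

Applying the claim repeatedly to~$x$ or~$y$, we join them by at most $4m^2$ flips at corners where $\eta_x\neq\eta_y$.
If they have the same marks on~$O$, then $\eta_x-\eta_y$ is constant on the four corners of each edge in~$O$.
As $O$ is rooted, this constant is~0, which proves~(i).
The claim also shows that $x$ is determined by the corners of its down flips and the values of~$\eta_x$ there.
There are at most $2m(4m+1)$ possible pairs of a corner and a value, and (ii) follows.
\end{proof}

\begin{lemma}
\label{lem:balance}
Let $O$ be rooted, and let $Y$ be the set of states that have the same marks on~$O$ as some given state.
Then the numbers of states of the two colors in~$Y$ differ by at most~1.
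\end{lemma}

\begin{proof}
The difference is multiplicative over components, so we assume that $H$ is connected.
Call a region \defi{occupied} if it is a root or the mark of an edge in~$O$.
Up to sign, the difference is the determinant of the 0/1 incidence matrix between the edges outside~$O$ and the unoccupied regions.
We show that the nullity of this matrix is the same over all fields.
Then its determinant is either~0 or has no prime divisor, as required.

After negating its values on faces, a kernel vector is a function~$\varphi$ on regions that vanishes on the occupied ones and satisfies $\varphi(v)+\varphi(v')=\varphi(\alpha)+\varphi(\alpha')$ for every edge $e\notin O$ with ends $v,v'$ and faces~$\alpha,\alpha'$.
Send along each directed medial edge the value of~$\varphi$ on its left minus the value on its right.
By planar duality, this identifies functions modulo constants with circulations in the medial graph.
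The equation for~$e$ says that the flow entering~$e$ along any medial edge leaves along the opposite one.

Subdivide the medial edge of the root corner by a vertex~$o$, and choose a tree~$\tau$ with vertex set $O\cup\{o\}$ in the subdivided medial graph.
By going straight through all vertices outside~$\tau$, the edges outside~$\tau$ split into strands, each of which is closed or has both ends on~$\tau$.
The circulations that satisfy our equations correspond to arbitrary choices of one flow value per strand, since any such choice extends uniquely to~$\tau$.

A simple closed curve that runs tightly around~$\tau$ visits every occupied region.
Cut it into intervals at one point in each occupied region.
Then $\varphi$ is constant on the occupied regions if and only if the net flow across each interval is~0.
Form a multigraph whose vertices are the intervals.
For each strand with ends on~$\tau$, join the intervals that it crosses at its ends, and for each closed strand add a loop.
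Our kernel is isomorphic to the space of circulations of this multigraph, whose dimension does not depend on the field.
\end{proof}

\begin{lemma}
\label{lem:pairing}
For $Y$ as in Lemma~\ref{lem:balance}, all but at most one of its states can be partitioned into pairs that are joined by paths of clock flips in~$Y$, such that each path has odd length at most~$4m^2$ and each state lies on at most $2m$ paths.
\end{lemma}

\begin{proof}
We prove this with $2(m-|O|)$ in place of~$2m$, by downward induction on~$|O|$.
If $|O|=m$, then $|Y|=1$.
Otherwise choose $e\notin O$ such that $O\cup\{e\}$ is rooted, split~$Y$ according to the mark of~$e$, and apply induction to the parts.
At most four states remain unpaired.
By Lemma~\ref{lem:balance}, all but at most one of them form pairs of opposite colors.
We join these at most two pairs using Lemma~\ref{lem:clock}~(i).
\end{proof}

\subsection{The partition into prisms}
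\label{sec:prisms}

By~(B), there is a set~$\Sigma$ of $\cO(m^{3/4})$ edges of~$H$ whose removal from the medial graph leaves components of size at most~$m^{1/2}$.
We call these components \defi{cells}.
Order the cells and the elements of~$\Sigma$ so that the union of every initial segment is rooted.
Cut this sequence into at most $m^{1/4}+1$ consecutive \defi{groups}, each with at most $2m^{3/4}$ edges.

A clock flip is \defi{local} if it avoids~$\Sigma$, so that it lies within one cell.
In a given state, a cell is \defi{movable} if it contains a clock flip, and a group is \defi{active} if it contains at least two movable cells.
These properties depend only on the marks in the cell or group, and they are invariant under local flips.

Consider the restrictions of all states to one cell, joined by local flips.
Every component of this graph with at least two vertices satisfies the condition in~(C).
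To see this, let each vertex distribute a unit weight equally among its neighbors.
It suffices to show that no vertex receives more than~2.
This is clear for vertices of degree at most~2.
Each flip intersects at most two other flips of the same state, so a vertex of degree $k\geq4$ has neighbors of degree at least $k-2$, and it receives at most $k/(k-2)\leq2$.
At a vertex of degree~3, two flips have the same direction and are therefore disjoint, so it receives at most $1+\frac12+\frac12$.

Hence the restrictions of states to a group in which this group is active can be partitioned into grids with at least two factors, all equal to $P_2$ or~$P_3$.
The grid $P_3\times P_3$ splits into the path $(1,1),(1,2),(2,2)$ and three edges.
We can thus fix, for each group, a partition of its active restrictions into \defi{short paths}, each consisting of one local flip or of two disjoint local flips.

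Put $t:=\lceil4\log m\rceil+6$.
Let $x$ be a state with at least $t$ active groups, and let $O$ be the union of all groups up to and including the $t$th active one.
The \defi{family} of~$x$ consists of all states obtained by moving each of the first $t$ active groups along its short path, keeping the other marks on~$O$, and choosing the marks outside~$O$ in any valid way.
The families partition the states with at least $t$ active groups.
Local flips in~$O$ do not change the set of marks used on~$O$.
Hence the clock flips within a family contain a spanning product
\[
B\times Z\times Y,
\]
where $B$ is the product of the first five short paths, $Z$ is the product of the other $t-5$ short paths, and $Y$ is the connected graph of clock flips on a set as in Lemma~\ref{lem:balance}.

\begin{lemma}
\label{lem:matching}
The graph $W:=Z\times Y$ has a spanning tree of maximum degree at most~3, and a matching that misses at most one vertex.
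\end{lemma}

\begin{proof}
Take a Hamilton path in every copy of~$Z$.
Color the edges of a spanning tree of~$Y$ properly, using at most $2m$ vertices of~$Z$ as colors, and add each edge of color~$z$ in the copy $\{z\}\times Y$.
This gives the tree.

If $|Z|$ is even, then $Z$ has a perfect matching and we are done.
Otherwise $Z$ has a spanning grid $P_3\times P_n$ with $n\geq m^4$ odd.
Take the paths from Lemma~\ref{lem:pairing}.
Each of them meets at most $2m(4m^2+1)$ others, so we can assign odd columns $j\leq n$ to them such that intersecting paths get different columns.
For a path $y_0,\ldots,y_q$ with column~$j$, match $y_0y_1,y_2y_3,\ldots,y_{q-1}y_q$ at position~$(3,j)$, and match $y_1y_2,\ldots,y_{q-2}y_{q-1}$ at position~$(2,j)$.
In the copies of~$Z$ at $y_0$ and~$y_q$, match $(2,j)$ with~$(1,j)$.
In all columns not used so far in a copy of~$Z$, match rows 2 and~3.
Only row~1 remains.
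At an end of a path, one odd position has been removed from it, so the rest has a perfect matching.
At the unpaired state, if there is one, we miss a single vertex.
\end{proof}

Fix such a tree and matching for every family.
The sets $B\times\{w\}$ with $w\in W$ are \defi{layers}.
For each matching edge~$ww'$, the set $B\times\{w,w'\}$ is a \defi{prism}.
States that lie in no prism are \defi{exceptional}.
Join two prisms of a family if the spanning tree of~$W$ has an edge between their layers, and call the resulting components \defi{classes}.
Each family has at most three classes.

\begin{lemma}
\label{lem:prisms}
\leavevmode
\begin{enumerate}
\item The number of exceptional states plus the number of classes is at most~$N$.
\item A prism has at most 486 states, equally many of each color.
Any two of them differ by at most 11 pairwise disjoint clock flips.
\item If a clock flip joins states $x\in U$ and $x'\in U'$ of two prisms, then some edge of\/~$\Gamma$ joins a state of~$U$ with the color opposite to~$x$ and a state of~$U'$ with the color opposite to~$x'$.
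\end{enumerate}
\end{lemma}

\begin{proof}
Consider the components of the graph of all local flips.
By Lemma~\ref{lem:clock}~(iii), each of them contains a state without local down flips, which has at most $|\Sigma|$ down flips.
So there are $2^{\cO(m^{3/4}\log m)}$ components by Lemma~\ref{lem:clock}~(ii).
The component of a state determines its movable cells and all marks outside them.
The movable cells in the inactive groups and in the first $t$ active groups contain at most $(m^{1/4}+1)m^{1/2}+2tm^{3/4}$ edges, each with four possible marks.
These marks determine the family of the state, or the state itself if fewer than $t$ groups are active.
Each family has at most $|B|\leq243$ exceptional states, so the total in~(i) is $2^{\cO(m^{3/4}\log m)}\leq N$.

Part~(ii) is immediate from the construction.
For~(iii), note that the flip touches at most two groups.
One of the first three active groups of~$x$ is untouched, and it is among the first five active groups of~$x'$.
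Apply the same flip of its short path to both $x$ and~$x'$.
\end{proof}

\subsection{Wide walks}
\label{sec:wide}

An edge~$xx'$ of~$\Gamma$ is \defi{wide} if there are $10s$ pairs of edges of~$H$, disjoint from each other and from $x\sd x'$, each of which is a clock flip of both $x$ and~$x'$.
These pairs are its \defi{witnesses}.
A walk is wide if all its edges are.

A \defi{vertex leaf} of a state is a vertex incident with exactly one tree edge, and a \defi{face leaf} is a face incident with exactly one non-tree edge.
Let $\lambda(x)$ be the larger of the numbers of vertex leaves and face leaves of~$x$.
An edge exchange destroys at most two leaves of each kind.

A vertex leaf~$v$ can be \defi{rotated} through all its edges by corner-exchanges.
If $v$ is not a root, then its edges are marked by~$v$ and by all but one of the faces around~$v$.
Call the remaining face the \defi{gap} of~$v$.
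For every choice of the tree edge at~$v$, the same marks can be distributed over these edges in exactly one way.
So rotating~$v$ changes neither its gap nor the marks of any other edges, and each step across a face other than the gap is a clock flip.

\begin{lemma}
\label{lem:corner}
If $xx'$ is an edge of\/~$\Gamma$ and $\lambda(x)\geq200s$, then there is a wide walk of odd length at most $4m+1$ from~$x$ to~$x'$.
\end{lemma}

\begin{proof}
By duality, assume that $x$ has $200s$ vertex leaves.
At least half of all vertex leaves are not roots, as each component has at least two.
Since planar graphs are 6-colorable, there is a set~$L$ of $10s+1$ pairwise non-adjacent non-root leaves that are not incident with the edges in $x\sd x'$.
They can be rotated independently, both in~$x$ and in~$x'$.
Every rotation step is wide, because each of the other $10s$ leaves in~$L$ provides a witness.

For each $v\in L$, choose two consecutive edges at~$v$ whose exchange is a clock flip when $v$ is rotated in~$x$, and also when it is rotated in~$x'$.
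If $v$ has degree at least~3, avoid its two gaps.
If it has degree~2, its only exchange is always a clock flip.
Starting from~$x$, rotate every $v\in L$ to one of its chosen edges.
Then apply the exchange $x\sd x'$, which is now wide, and finally undo the rotation steps.
\end{proof}

\begin{lemma}
\label{lem:exchange}
If $x$ and~$x'$ differ in an arbitrary edge exchange and $\lambda(x)\geq500s$, then they are joined by a wide walk of length~$\cO(m^3)$.
\end{lemma}

\begin{proof}
By duality, assume that $x$ has $500s$ vertex leaves.
At most two of them lie on the unique cycle~$C$ in $x\cup x'$.
Let $H'$ consist of~$C$ and everything drawn on the side of~$C$ with fewer leaves.
It is 2-connected, and both $x$ and~$x'$ restrict to spanning trees of it.
Apply Lemma~\ref{lem:clock}~(i) to~$H'$, with the other side of~$C$ as the root face.
No clock flip uses a corner of the root face, so we obtain a walk of length at most $4m^2$ from~$x$ to~$x'$ in~$\Gamma$ that changes only edges of~$H'$.
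All its states have at least $200s$ vertex leaves outside~$H'$.
Now apply Lemma~\ref{lem:corner} to each step.
\end{proof}

\begin{lemma}
\label{lem:leaves}
A state~$x$ with $k\geq\ell$ down flips is joined by a wide walk of length at most~$m$ to a state~$x'$ with $\lambda(x')\geq k/100$.
\end{lemma}

\begin{proof}
Suppose that $\lambda(x)<k/100$.
Each of the $k$ flips replaces a tree edge~$vu$ by an edge~$vw$, where $v$ is the vertex of its corner.
If $u=w$, then the face of the corner has degree~2 and is a leaf, so this happens for at most $k/100$ flips.
The tree degrees of the branch vertices sum to at most three times the number of vertex leaves.
So at least $0.96k$ flips satisfy $u\neq w$ and have a vertex~$u$ of tree degree at most~2.
By considering a random vertex set~$A$, we find $\lceil k/5\rceil$ such flips with $u\in A$ and $w\notin A$.
Applying them turns all their vertices~$u$ into leaves, and there are at least $k/10$ such vertices.
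The unused down flips are witnesses for all steps.
\end{proof}

\begin{lemma}
\label{lem:wide}
Any two states with at least $\ell$ down flips each are joined by a wide walk of length~$\cO(m^4)$.
If $H$ has a region of odd degree, then this walk can be chosen to have odd length.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:degree}, there are at least $2^{m/256}$ states.
By Lemma~\ref{lem:clock}~(ii), one of them has $\Omega(m/\log m)$ down flips, so Lemma~\ref{lem:leaves} yields a state~$x^*$ with $\lambda(x^*)\geq m^{0.99}$.
For the first statement it suffices, again by Lemma~\ref{lem:leaves}, to join~$x^*$ to every state~$x$ with $\lambda(x)\geq\ell/100$.

Among the leaves of~$x$ of the more frequent kind, take $500s$ of smallest degree in~$H$.
The set~$A$ of edges incident with them has size $\cO(ms/\ell)=\cO(m^{0.9})$.
Go from~$x^*$ to~$x$ by edge exchanges that reduce the symmetric difference, and eliminate the differences in~$A$ first.
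This first phase takes at most $|A|$ exchanges, during which most leaves of~$x^*$ survive.
From then on the $500s$ chosen leaves are present.
Hence Lemma~\ref{lem:exchange} applies to every step.

For the second statement we find a state~$x$ with $\lambda(x)\geq\ell/100$ in which a region of odd degree is a leaf.
A full rotation of this leaf is a closed walk of odd length.
Lemma~\ref{lem:corner} turns it into a closed wide walk of odd length, which we can reach from~$x^*$ and insert if necessary.

By duality, assume that some vertex has odd degree.
Then its component has two vertices $v,w$ of odd degree, say with $\deg v\leq\deg w$.
If $\deg w\leq m^{0.95}$, then at most $m^{0.95}$ exchanges turn~$x^*$ into a tree in which $v$ is a leaf, and we are done.
Otherwise let $k$ be the number of distinct neighbors of~$w$.
By planarity, the cyclic sequence of neighbors around~$w$ has no subsequence $a,b,a,b$ with $a\neq b$, so it consists of at most $2k$ constant runs.
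Each run lies in a twist, so $k\geq\deg w/8$.
Take a spanning tree of $H-v$ in which $w$ has degree at least $k-1$, and attach~$v$ as a leaf.
The result has at least $k-2\geq\ell/100$ vertex leaves.
\end{proof}

\subsection{A tour through the exceptional states}
\label{sec:tour}

A \defi{unit} is a prism or a single exceptional state.
We declare all exceptional states and one prism from each class to be \defi{required}, so there are at most $N$ required units.
If a spanning tree~$x$ omits exactly one thick edge, then the two corner-exchanges that involve this edge are \defi{awkward} for~$x$.
This notion is needed only to return from~$H$ to~$G$.

\begin{lemma}
\label{lem:tour}
There is a cyclic sequence of distinct units that includes all required units, together with an edge of\/~$\Gamma$ between any two consecutive units, with the following properties.
\begin{enumerate}
\item The two edges at each prism of the sequence meet it in states of opposite colors.
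\item The exceptional states can be ordered so that one of the two edges at each exceptional state~$x$, its \defi{exit}, is not awkward for~$x$ and leads to a prism or to a later exceptional state.
\end{enumerate}
\end{lemma}

\begin{proof}
We first cover the required units by chains whose ends are far apart, and then we link these ends.
All distances are measured in~$\Gamma$.

\medskip
{\bf Step~1: Private neighbors.}
Let $S$ be the union of all units that contain a state with fewer than $\ell$ down flips, or a state within distance~$20h$ of a required unit.
By Lemmas~\ref{lem:degree} and~\ref{lem:clock}~(ii), we have $\log|S|=\cO(\ell\log m)=o(m)$.

Let $S'\subseteq S$ be a non-empty union of units.
By Lemma~\ref{lem:degree}, the states of one of these units have on average at most $8\log|S|$ neighbors in~$S'$.
As units have bounded size, each state of this unit has $o(m)$ neighbors in~$S'$.
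By repeatedly removing such a unit, we order the units of~$S$ from last to first.
Then every $x\in S$ has at least $m/64$ \defi{forward} edges, by which we mean edges that are not awkward for~$x$ and that lead to a later unit or out of~$S$.

The forward edges from any set $A\subseteq S$ reach at least $3|A|$ units.
Indeed, otherwise a set of $\cO(|A|)$ states would span $m|A|/64$ edges, contradicting Lemma~\ref{lem:degree}.
By Hall's theorem, we can choose three forward edges at each state of~$S$, called \defi{arcs} and directed away from it, so that every unit is entered by at most one arc.

\medskip
{\bf Step~2: Chains.}
For a unit $U\subseteq S$, let $u^-\in U$ be the head of the arc entering~$U$, or an arbitrary state of~$U$ if there is no such arc.
If $U$ is a prism, fix a state $u^+\in U$ of the opposite color, and otherwise put $u^+:=u^-$.
Choose the \defi{exit} of~$U$ uniformly at random among the first two arcs at~$u^+$, independently for all~$U$.
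The third arc at~$u^-$ is the \defi{spare} arc of~$U$.

We go through the units of~$S$ in order and select arcs.
A unit is \defi{used} if it is required or entered by a selected arc.
At each used unit in~$S$ we select its exit.
If no selected arc enters it, we also select its spare arc.
The selected arcs form a forest on the units.
Each used unit in~$S$ meets exactly two of them, at $u^-$ and at~$u^+$, and each used unit outside~$S$ meets exactly one.
So the used units form disjoint paths, called \defi{chains}, whose two ends are prisms outside~$S$.
The states at which these end prisms are entered are the \defi{terminals}.
They have at least $\ell$ down flips.

We claim that the exits can be chosen so that the following holds.
\begin{enumerate}[label=$(*)$]
\item There are at most $7mN$ used units.
For each terminal~$y$, at most $h$ used units lie within distance~$3s$ of~$y$, and none of them contains another terminal.
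\end{enumerate}

A \defi{ray} is a sequence of units that starts at the head of the spare arc or of one of the two possible exits of a required unit, and that follows exits until it reaches a required unit or leaves~$S$.
There are at most $3N$ rays, and every used unit is required or lies on a ray.
As every unit is entered by at most one arc, distinct rays depend on disjoint sets of random choices.
For the same reason, given an initial part of a ray, the probability that it reaches a specified unit after at least $j$ further steps is at most~$2^{-j}$.
There are at most $2^m$ units, so the probability that some ray has more than $2m$ units is at most $3N2^{-m}=o(1)$.

Units have diameter at most~11, so a ray that leaves~$S$ has more than $h$ units.
Let $R,R'$ be rays, and condition on the first $j$ units of~$R'$, the last of which is~$U$.
Consider the event that $R$ ends outside~$S$ in a unit within distance~$3s$ of~$U$, where in the case $R=R'$ we require that this happens at least $h$ steps after~$U$.
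It has probability at most $486(2m+1)^{3s}2^{-h}$.
The sum of these bounds over all $R,R'$ and $j\leq2m$ is~$o(1)$.
Fix a choice of exits for which none of these events occurs and all rays have at most $2m$ units.
Required units have distance more than $20h$ from the terminals.
So every used unit within distance~$3s$ of a terminal is among the last $h$ units of the ray leading to it, and $(*)$ follows.

\medskip
{\bf Step~3: Pairing the terminals.}
We orient the chains and arrange them cyclically, so that the last terminal of each chain is joined to the first terminal of the next one by a wide walk of odd length~$\cO(m^4)$.
If $H$ has a region of odd degree, then any arrangement works by Lemma~\ref{lem:wide}.

Otherwise $\Gamma$ is bipartite with classes of equal size, by Lemma~\ref{lem:even}.
Its classes are the two colors, say black and white, since clock flips connect all states.
Prisms are balanced, and hence so is the set of exceptional states.
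Each chain yields a path in~$\Gamma$ between its terminals that covers equally many black and white states in each inner prism, and these paths cover all exceptional states.
It follows that there are as many chains with two black terminals as with two white ones.
We alternate between these two types and insert the other chains with suitable orientations, so that the terminals to be joined always have opposite colors.
The walks from Lemma~\ref{lem:wide} then have odd length.

\medskip
{\bf Step~4: Random links.}
Let $x_0,\ldots,x_L$ be one of these wide walks, and put $g_i:=x_{i-1}\sd x_i$.
Here $L$ is odd, and $L>3s$ by~$(*)$.
For each state $z\neq x_0$ in a used unit within distance~$3s$ of~$x_0$, pick one edge of $x_0\sd z$.
As $\ell>486h+s+2$, there is a set~$F_0$ of $s$ down flips of~$x_0$ that avoid $g_1$ and all picked edges.
Applying a non-empty subset of~$F_0$ to~$x_0$ never gives a state in a used unit.
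In the same way, choose a set~$F_{L+1}$ of down flips of~$x_L$ that avoid~$g_L$.

For $i=1,\ldots,L$ in turn, choose a set~$F_i$ of $s$ witnesses of~$x_{i-1}x_i$.
We require that they avoid $g_{i-1}$ and~$g_{i+1}$, where defined, and all flips in the previously chosen sets~$F_j$ with $|i-j|\leq2$.
This excludes at most $6s+4$ of the $10s$ witnesses.
For every $1\leq i\leq L$, the construction ensures that
\begin{equation}
\label{eq:disjoint}
g_i\text{ and the flips in }F_{i-1},F_i,F_{i+1}\text{ are pairwise disjoint.}
\end{equation}

For $i=0,\ldots,L+1$, choose a uniformly random subset $J_i\subseteq F_i$ with $|J_i|\equiv i\pmod2$.
All these choices, for all our walks, are independent.
We write $x\sd J$ for the result of applying the flips in~$J$ to~$x$.
For $0\leq i\leq L$, the \defi{$i$th core} is the walk from $x_i\sd J_i$ to $x_i\sd J_{i+1}$ that first applies the flips in~$J_{i+1}$ and then undoes those in~$J_i$.
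It consists of an odd number of clock flips, and the exchange~$g_i$ leads from the end of core~$i-1$ to the start of core~$i$.
We prepend to core~0 an \defi{end piece} from~$x_0$ to $x_0\sd J_0$, and we append to core~$L$ an end piece from $x_L\sd J_{L+1}$ to~$x_L$.
These apply the flips of $J_0$ and~$J_{L+1}$ one at a time, so they have even length.
We call the cores, extended in this way, \defi{segments}.
Together they form a walk $z_0,\ldots,z_q$ from~$x_0$ to~$x_L$, the \defi{link}, in which $q$ is odd and every step $z_{2j}z_{2j+1}$ is a clock flip.

A core contains a given state with probability at most $4\cdot2^{-s}$, since this state determines~$J_i$ if it occurs in the first phase, and $J_{i+1}$ if it occurs in the second.
Two segments are independent unless they are equal or consecutive in the same link.
The number of used units and the total length of all links are at most $Nm^{\cO(1)}$, and $N^2m^{\cO(1)}2^{-s}=o(1)$.
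So we can fix the sets~$J_i$ such that no core meets a used unit, or a unit met by a segment independent of its own.

An end piece meets used units only in its terminal.
It stays within distance~$s$ of this terminal, so by~$(*)$ no unit meets two end pieces.
Consequently, each link runs only through unused prisms and the prisms of its two terminals, and different links meet different prisms.
Moreover, two states of a link that lie in one prism belong to equal or consecutive segments.

\medskip
{\bf Step~5: Shortening the links.}
Suppose that $z_i$ and~$z_j$ lie in one prism.
By~\eqref{eq:disjoint} we have $j-i\equiv|z_i\sd z_j|/2\pmod2$.
By Lemma~\ref{lem:prisms}~(ii), the two states therefore have the same color if and only if $i\equiv j\pmod 2$.
So in each prism met by the link, we can name the two colors \defi{even} and \defi{odd} in agreement with the indices.

Every step of the link from a prism~$U$ to another prism~$U'$ yields an edge from an odd state of~$U$ to an even state of~$U'$.
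If the step starts at an odd index, take the step itself.
Otherwise it is a clock flip, and we use Lemma~\ref{lem:prisms}~(iii).
These edges form a digraph on prisms, in which we take a shortest path from the prism of~$x_0$ to the prism of~$x_L$.
As $x_0$ is even and $x_L$ is odd, each prism on this path is entered in an even state and left in an odd state.

These paths join the chains into one cyclic sequence that satisfies~(i).
Property~(ii) holds with the order from Step~1 and the exits from Step~2.
\end{proof}

\subsection{Completing the proof}
\label{sec:finish}

An \defi{extreme point} of a grid is a vertex all of whose coordinates are ends of their paths.
The following facts are elementary, and we include a proof for completeness.

\begin{lemma}
\label{lem:grid}
\leavevmode
\begin{enumerate}
\item For $a\geq4$ and $b\geq2$, any two vertices in different partition classes of $P_a\times P_b\times P_2$ are joined by a Hamilton path.
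\item In a product of at least two paths, each with an odd number $\geq3$ of vertices, any two distinct extreme points are joined by a Hamilton path.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Traverse the $b$ rows of $P_a\times P_b$ alternately forwards and backwards.
This Hamilton path~$Q$ gives a spanning ladder $Q\times P_2$.
If the two vertices lie on different rungs, go around one end of the ladder, zigzag between the two rungs, and go around the other end.
Now let both lie on the rung at~$p\in Q$.
By symmetry, we may assume that $p$ is neither in the last row nor among the first two vertices of its row.
Split~$Q$ into the part~$Q_1$ before~$p$ and the rest~$Q_2$.
The boundary of $Q_2\times P_2$ without the rung at~$p$ is a path between our two vertices.
An edge of~$Q_1$ in the row of~$p$ is parallel to an edge of~$Q_2$ in the next row, so we can glue in the boundary cycle of $Q_1\times P_2$ along a 4-cycle.

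(ii) In dimension~2, a row-by-row traversal joins opposite extreme points.
To join two extreme points of the first row, go up the first column and come down through the rest row by row.
In higher dimensions, slice along a coordinate in which the two points differ, and apply induction to the slices one after the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each thick edge~$e$ of~$H$ stands for a path in~$G$ with an odd number $q_e\geq3$ of edges, and a spanning tree of~$G$ omits at most one edge of this path.
Hence the spanning trees of~$G$ that correspond to a spanning tree~$x$ of~$H$ form a grid $\prod_{e}P_{q_e}$ of corner-exchanges, where $e$ runs over the thick edges omitted by~$x$.
We call it the \defi{box} of~$x$.

An edge~$xx'$ of~$\Gamma$ involves at most one thick edge.
If it involves none, then it lifts to a matching between corresponding points of the two boxes.
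If it involves a thick edge $e\notin x$, then it lifts to a matching between the box of~$x'$ and the slice of the box of~$x$ at one end of~$P_{q_e}$.

We lift each edge of the sequence from Lemma~\ref{lem:tour} to an edge between extreme points.
We first do this arbitrarily for all edges other than the exits of exceptional states, and then we treat these exits in order.
When we reach the exit of~$x$, the other edge at~$x$ has already been lifted, and it ends in an extreme point~$p$ of the box.
If the box has dimension~1, we can start the exit at the end opposite to~$p$, since the exit is not awkward.
If it has dimension at least~2, then at least two extreme points are available, and we take one different from~$p$.
By Lemma~\ref{lem:grid}~(ii), the box of every exceptional state now has a Hamilton path between its two lifted edges.

Next consider a prism $B\times\{w,w'\}$.
The union of the boxes of its states is spanned by a product $\widehat B\times\widehat W$.
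Here $\widehat B$ is the product of the lifts of the five short paths, each taken on the edges of its group, and $\widehat W$ is the lift of~$ww'$ on all remaining edges.
This product is bipartite, with the extreme points of each box receiving the color of its state.
The lift of a single flip is a grid of even order.
The lift of two disjoint flips is the product of a grid with an L-shaped union of three rectangles with odd side lengths, which can be traversed row by row.
So all these lifts have Hamilton paths.
In particular, $\widehat B$ has a spanning grid $P_a\times P_b$ with $a\geq4$ and $b\geq8$.

Take a Hamilton path $w_1,\ldots,w_{2k}$ of~$\widehat W$.
We call the sets $\widehat B\times\{w_i\}$ \defi{new layers}, and the sets $\widehat B\times\{w_{2i-1},w_{2i}\}$ \defi{new prisms}.
We join new layers that are consecutive along this path.
For each edge of the spanning tree from Lemma~\ref{lem:matching} between two different prisms, we also join one pair of new layers to which this edge lifts.
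Each new layer is joined to at most five others, and corresponding points of joined layers differ in a corner-exchange.
The new prisms arising from one class are connected in this way.

For a prism in the sequence from Lemma~\ref{lem:tour}, its two lifted edges end in points of opposite colors.
We connect these points by passing through consecutive new prisms along $w_1,\ldots,w_{2k}$, in the appropriate direction, and traversing each of them completely by Lemma~\ref{lem:grid}~(i).
Altogether we obtain a cycle whose vertex set consists of the boxes of all exceptional states and of some new prisms, including at least one from each class.

Finally, we add the other new prisms one at a time.
A Hamilton path of a new prism has at least $(|\widehat B|-2)/2\geq15$ edges within each of its two layers, because every vertex has only one neighbor in the other layer.
Choose a covered new layer that is joined to a layer of an uncovered new prism~$U$.
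Let $pp'$ be an edge of the current cycle within the covered layer, and let $\bar p,\bar p'$ be the corresponding points of~$U$.
They are adjacent, so Lemma~\ref{lem:grid}~(i) gives a Hamilton path of~$U$ between them.
Replace~$pp'$ by this path and the edges $p\bar p$ and~$\bar p'p'$.
Each layer loses at most five edges in this process, so a suitable edge~$pp'$ is always available.
In the end, the cycle visits every spanning tree of~$G$ exactly once.
\end{proof}

\section{Proof of Theorem~\ref{thm:torus}}
\label{sec:torus}

Give weight~$1$ to the edges in the direction of~$C_a$, and weight~$-1$ to those in the direction of~$C_b$.
The weight of a spanning tree is the product of its edge weights.
Every corner-exchange replaces an edge by one of the other direction, so it reverses the sign of the weight.
If a Gray code exists, then the sum~$\sigma$ of the weights of all spanning trees therefore satisfies $|\sigma|\leq1$.

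The weighted Laplacian has the eigenvalues
\[
\mu_{j,k}=2\cos\frac{2\pi k}{b}-2\cos\frac{2\pi j}{a}
=4\sin\Big(\frac{\pi j}{a}+\frac{\pi k}{b}\Big)\sin\Big(\frac{\pi j}{a}-\frac{\pi k}{b}\Big)
\]
for $0\leq j<a$ and $0\leq k<b$.
As $a$ and~$b$ are coprime, each of $jb+ka$ and $jb-ka$ runs through all residues modulo~$ab$.
The weighted Matrix-Tree Theorem and the identity $\prod_{i=1}^{n-1}2\sin(\pi i/n)=n$ give
\[
|\sigma|=\frac1{ab}\prod_{(j,k)\neq(0,0)}|\mu_{j,k}|=\frac{(ab)^2}{ab}=ab>1.
\]
Hence there is no Gray code. \qed

\section{Open problems}
\label{sec:open}

What remains of Problem~\ref{prob:main} is the case of fewer than $f_0$ faces.
The blocks of such graphs, apart from bridges, are subdivisions of finitely many plane multigraphs.
We expect that Theorem~\ref{thm:main} holds for every connected plane graph that contains a cycle, but our counting arguments say nothing about small graphs.

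Can a corner-exchange Gray code be generated with polynomial delay and in polynomial space?
For fan graphs, a simple greedy rule works~\cite{MMW}.

Theorem~\ref{thm:torus} exhibits a parity obstruction on the torus.
Is parity the only obstruction for large 3-connected graphs on a fixed surface?

\end{document}
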